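# Generating vectors of modules and rings of stable rank two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guyot proved that the determinant classifies the $SL_n(R)$-orbits of generating vectors of a finitely presented module when $R$ is an elementary divisor ring or an almost local-global coherent Prüfer ring. We show that the determinant separates these orbits for all finitely generated modules if and only if $R$ has stable rank at most 2, and in that case we compute its image. It is bijective over all arithmetical rings of stable rank at most 2 and all rings of Krull dimension at most 1, but not over every domain of stable rank 2. For arithmetical rings of stable rank at most 2 we also determine the $E_n(R)$-orbits for all $n\ge 3$.

## 1. Introduction

Rings are commutative with 1. Let $M$ be a finitely generated $R$-module and $\mu(M)$ its minimal number of generators. For $n\ge\max(1,\mu(M))$, let $V_n(M)$ be the set of rows $\mathbf m=(m_1,\dots,m_n)$ that generate $M$. The group $SL_n(R)$ and its elementary subgroup $E_n(R)$ act on $V_n(M)$ from the right. The *determinant map* is
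$$\Delta: V_n(M)/SL_n(R)\longrightarrow V_1\big(\textstyle\bigwedge^nM\big),\qquad \mathbf m\mapsto m_1\wedge\dots\wedge m_n .$$
For $n>\mu(M)$ the target is a point, so injectivity of $\Delta$ means that $SL_n(R)$ acts transitively. Following [G3], we say that $R$ has property $\Delta_{SL}$ if $\Delta$ is bijective for all finitely presented $M$ and all $n$.

We write $\operatorname{sr}(R)\le s$ if for every unimodular row $(a_1,\dots,a_{s+1})$ some row $(a_1+t_1a_{s+1},\dots,a_s+t_sa_{s+1})$ is unimodular. A ring is *arithmetical* if its finitely generated ideals are locally principal.

### Previous results

The strongest general result I know of is the following theorem of Guyot, which extends his work on quasi-Euclidean rings [G1].

> **Theorem** ([G3, Theorem A]). Elementary divisor rings and almost local-global coherent Prüfer rings have property $\Delta_{SL}$.

All these rings are arithmetical and have stable rank at most 2 [G3, §2.3]. The proof relies on the decomposition of finitely presented modules into cyclic modules and two-generated ideals. Guyot proposes Bass rings as the next case to study.

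Three other results are relevant.

- Over any ring, $\Delta$ is injective when $n=2$ and $M$ is an ideal generated by two regular elements. It is then bijective if the quotients of $R$ by regular ideals have stable rank 1 [G2].
- If $\operatorname{sr}(R)\le2$, then $SL_n(R)\to SL_n(R/\mathfrak a)$ is onto for every ideal $\mathfrak a$ (Estes and Ohm [EO]). This is injectivity of $\Delta$ for $M=(R/\mathfrak a)^n$.
- $GL_n(R)$ is transitive on $V_n(M)$ when $n\ge\mu(M)+\operatorname{sr}(R)$ (Warfield [W]). In stable rank 2 this leaves out $n=\mu(M)$ and $n=\mu(M)+1$.

### New results

For a vector or a set of vectors $S$, let $\mathfrak c(S)$ be the ideal generated by all its coordinates. Fix $\mathbf m\in V_n(M)$, and let $K\subseteq R^n$ be its module of relations. Then $I=\mathfrak c(K)$ is the Fitting ideal $\operatorname{Fitt}_{n-1}(M)$. The generator $m_1\wedge\dots\wedge m_n$ identifies $\bigwedge^nM$ with $R/I$, and the target of $\Delta$ with $(R/I)^\times$.

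**Theorem A.** *For a ring $R$ the following are equivalent.*

1. *$\operatorname{sr}(R)\le 2$.*
2. *For every finitely generated $M\neq0$, the map $\Delta$ is injective for $n=\mu(M)$.*
3. *For every finitely generated $M$ and every $n>\mu(M)$, the group $SL_n(R)$ is transitive on $V_n(M)$.*

*The equivalence also holds with "finitely presented" in place of "finitely generated". Under these conditions, $\Delta$ is a bijection from $V_n(M)/SL_n(R)$ onto*
$$\{\,d+I \;:\; dR+\mathfrak c(k)=R\ \text{ for some } k\in K\,\}\subseteq (R/I)^\times. \tag{1}$$

The theorem applies to rings with no structure theory for modules and no bound on the number of generators of ideals. Examples are the two-dimensional affine algebras over finite fields, which have stable rank at most 2 [VS, §17].

**Theorem B.** *The map $\Delta$ is bijective for every finitely generated $R$-module and every $n$ in each of the following cases:*

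- *(a) $R$ is arithmetical and $\operatorname{sr}(R)\le2$;*
- *(b) $R$ modulo its Jacobson radical has Krull dimension at most 1;*
- *(c) $R/\mathfrak a$ has stable rank 1 for every ideal $\mathfrak a\ne0$.*

*In particular, an arithmetical ring has property $\Delta_{SL}$ if and only if its stable rank is at most 2.*

Case (a) contains Guyot's theorem and removes the finite presentation hypothesis. It covers all Bézout domains, since these have stable rank at most 2 [MM]. This includes the recent Bézout domain of Hägg and Mörtberg [HM], which is not an elementary divisor ring.

Case (b) settles the $SL_n$-problem for Bass rings. It also covers all orders in number fields, all affine curves, and integral group rings of finite abelian groups.

Some hypothesis beyond the stable rank is needed in Theorem B.

**Theorem C.** *There are a domain $R$ of stable rank 2 and a finitely presented $R$-module $M$ with $\mu(M)=2$ such that $\Delta$ is not surjective for $n=2$.*

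The method also treats elementary orbits, in any stable rank.

**Theorem D.** *Let $\operatorname{sr}(R)\le s<n$, let $M$ be finitely generated, and put $J=\operatorname{Fitt}_{n-s}(M)$. Then the map*
$$V_n(M)/E_n(R)\to V_n(M/JM)/E_n(R/J)$$
*is injective. In particular, $E_n(R)$ is transitive on $V_n(M)$ if $M$ is locally generated by $n-s$ elements.*

**Theorem E.** *Let $R$ be arithmetical with $\operatorname{sr}(R)\le2$, let $M$ be finitely generated, and let $n\ge\max(3,\mu(M))$. A choice of base point in each $SL_n(R)$-orbit gives a bijection*
$$V_n(M)/E_n(R)\;\cong\;\big(R/\operatorname{Fitt}_{n-1}M\big)^\times\times SK_1\big(R/\operatorname{Fitt}_{n-2}M\big).$$

For $n\geq 3$, this one formula replaces the case-by-case description of elementary orbits in [G3], which concerns a smaller class of rings.

## 2. Preliminaries

Put $F=R^n$, viewed as columns, with standard basis $e_1,\dots,e_n$. We regard $\mathbf m\in V_n(M)$ as a surjection $F\to M$ with kernel $K$. Every element of $M^n$ has the form $\mathbf mA$ for an $n\times n$ matrix $A$, and:

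- $\mathbf mA=\mathbf mA'$ if and only if the columns of $A'-A$ lie in $K$;
- $\mathbf mA$ generates $M$ if and only if $AF+K=F$, and then $\Delta(\mathbf mA)=\det A+I$.

The ideal $\operatorname{Fitt}_{n-j}(M)$ is generated by the $j\times j$ minors of matrices with columns in $K$. It equals $R$ exactly when $M$ is locally generated by $n-j$ elements. We often use that $\det A$ annihilates $F/AF$.

We use the following standard facts.

- **(S1)** If $\operatorname{sr}(R)\le s$, the defining condition holds for unimodular rows of every length greater than $s$. Every quotient of $R$ also has stable rank at most $s$ [V2].
- **(S2)** If $n>\operatorname{sr}(R)$, then $GL_n(R)\to K_1(R)$ is onto with kernel $E_n(R)$ [B, V1].
- **(S3)** For rectangular matrices $X,Y$, the matrix $1+XY$ is invertible if and only if $1+YX$ is, and then they have the same class in $K_1(R)$. Indeed, block elementary operations reduce $\begin{pmatrix}1&X\\-Y&1\end{pmatrix}$ to both $(1+XY)\oplus1$ and $1\oplus(1+YX)$.
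- **(S4)** Let $n\ge3$ and $\sigma\in GL_n(R[t])$ with $\sigma(0)=1$. If $\sigma$ lies in $E_n(R_{\mathfrak p}[t])$ for every maximal ideal $\mathfrak p$, then $\sigma\in E_n(R[t])$ [S].

Facts (S2)–(S4) are needed only in §6. The next two lemmas are classical (see [B, Ch. V] and [V2]). We prove them in the form we need.

**Lemma 2.1.** *Let $\operatorname{sr}(R)\le s$ and let $\mathfrak a$ be an ideal, possibly $R$. Let $C$ be a surjective $r\times l$ matrix with $l\ge r+s$ and $C\equiv(1_r\mid0)\pmod{\mathfrak a}$. Then $Cg=(1_r\mid 0)$ for some $g\in E_l(R)$ with $g\equiv1\pmod{\mathfrak a}$.*

*Proof.* Let $\Gamma$ be the group of $g\in E_l(R)$ with $g\equiv 1\pmod{\mathfrak a}$.

First let $r=1$ and $C=(a_1,\dots,a_l)$. The row $(a_1,\dots,a_{l-1},a_l^2)$ is unimodular, and $a_l\in\mathfrak a$. So by adding $\mathfrak a$-multiples of the last entry to the others, we can make $(a_1,\dots,a_{l-1})$ unimodular. By adding $\mathfrak a$-multiples of these entries to the last one, we can then arrange that $a_l=a_1-1$.

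Let $\tau$ subtract the last entry from the first. The row $C\tau$ has first entry 1 and all other entries in $\mathfrak a$. Hence $C\tau\sigma=(1,0,\dots,0)$ for some $\sigma\in\Gamma$. Since $\tau$ fixes $(1,0,\dots,0)$, the element $\tau\sigma\tau^{-1}\in\Gamma$ works.

For $r>1$, treat the first row in this way to obtain $\begin{pmatrix}1&0\\ w&C'\end{pmatrix}$. The matrix $C'$ is surjective, so by induction we may take $C'=(1_{r-1}\mid0)$. Finally, $w\equiv0 \pmod{\mathfrak a}$ can be cleared by column operations in $\Gamma$. ∎

**Lemma 2.2.** *Let $\operatorname{sr}(R)\le s$. Let $C$ be an $n\times l$ matrix with $l\ge n+s-1$, and let $N\subseteq F$ be a submodule with $CR^l+N=F$. Then $C+Y$ is surjective for some $Y$ with columns in $N$.*

*Proof.* Some $v\in N$ has a first coordinate which, together with the first row of $C$, generates $R$. Since $l\ge s$, we can make the first row unimodular by adding multiples of $v$ to the columns. This settles $n=1$.

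For $n>1$, Lemma 2.1 and row operations give invertible $g,h$ with $hCg=1\oplus C'$. We may replace $(C,N)$ by $(hCg,hN)$. Apply induction to $C'$ and the projection of $N$ to the last $n-1$ coordinates. This gives $Y'$ with $C'+Y'$ surjective. Lift the columns of $Y'$ to $N$ and add them to the last $l-1$ columns of $C$. The result is $\begin{pmatrix}1&*\\0&C'+Y'\end{pmatrix}$, which is surjective. ∎

The next lemma handles the case in which the determinant condition is linear. For two-generated ideals, this linearization is used in [G2, §3].

**Lemma 2.3.** *Suppose that every $2\times2$ minor of every matrix with columns in $K$ vanishes, as happens when $K$ is cyclic. If $AF+K=F$, then $\mathfrak c(\operatorname{adj}(A)K)=\mathfrak c(K)$.*

*Proof.* The inclusion $\subseteq$ is clear, and we may assume that $R$ is local. If $\det A$ is a unit, then $\operatorname{adj}(A)$ is invertible and equality holds.

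Otherwise, pass to the residue field. The image of $K$ has dimension at most 1, so $A$ has rank exactly $n-1$. Hence $\ker\operatorname{adj}(A)=\operatorname{im}A$ over the residue field. Some $k\in K$ reduces to a vector outside $\operatorname{im}A$. Then $\operatorname{adj}(A)k$ has a unit coordinate, and both ideals equal $R$. ∎

## 3. Proof of Theorem A

The following proposition is the main step.

**Proposition 3.1.** *Let $\operatorname{sr}(R)\le2$, let $K\subseteq F$ be any submodule, and let $u\in R^\times$. Suppose that $AF+K=F$ and $\det A\equiv u\pmod{\mathfrak c(K)}$. Then $\det(A+X)=u$ for some $X$ with columns in $K$.*

*Proof.* **Step 1.** Assume first that $\det A\equiv u\pmod p$, where $p=k_i$ is a single coordinate of a vector $k\in K$. We reduce to a cyclic module of relations without changing this coordinate.

Put $K_0=\{v\in K: v_i=0\}$. For every $v\in K$ we have $pv-v_ik\in K_0$. Therefore
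$$p^2K\subseteq Rk+pK_0 .$$
The module $F/AF$ is annihilated by $\det A\in u+pR$, so $p$ acts invertibly on it. It is generated by the image of $K$, hence also by the image of $p^2K$. Thus
$$AF+Rk+pK_0=F .$$

Apply Lemma 2.2, with $s=2$, to the $n\times(n+1)$ matrix $(A\mid k)$ and the submodule $N=pK_0$. We obtain a surjective matrix $(A'\mid k')$ whose columns differ from those of $(A\mid k)$ by elements of $pK_0$. In particular,
$$k'\in K,\qquad k'_i=p,\qquad \det A'\equiv u \pmod p .$$

By Lemma 2.3 applied to $Rk'$, we have $u-\det A'\in pR\subseteq\mathfrak c(k')=\mathfrak c(\operatorname{adj}(A')k')$. Choose a row $f$ with $f\operatorname{adj}(A')k'=u-\det A'$. Then
$$\det(A'+k'f)=\det A'+f\operatorname{adj}(A')k'=u ,$$
and the columns of $A'+k'f-A$ lie in $K$.

**Step 2.** In general, $\det A\equiv u\pmod{(p_1,\dots,p_r)}$, where each $p_j$ is a coordinate of a vector of $K$. We use induction on $r$, the case $r=0$ being trivial.

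The ring $\bar R=R/(p_1,\dots,p_{r-1})$ has stable rank at most 2. Apply Step 1 over $\bar R$ to the images of $A$, $K$ and $p_r$, and lift the correcting columns to $K$. This gives $X_1$ with columns in $K$ and
$$\det(A+X_1)\equiv u\pmod{(p_1,\dots,p_{r-1})}.$$
Since $(A+X_1)F+K=F$, the induction hypothesis applies to $A+X_1$. ∎

**Proof of Theorem A.** Suppose that $\operatorname{sr}(R)\le2$. Let $\mathbf m$ and $\mathbf m'=\mathbf mA$ be elements of $V_n(M)$ with the same determinant. Then $AF+K=F$ and $\det A\equiv1\pmod{\mathfrak c(K)}$. Proposition 3.1 gives $A+X\in SL_n(R)$ with $\mathbf m(A+X)=\mathbf m'$. So $\Delta$ is injective for every $n$, which proves conditions 2 and 3.

Conversely, let $(a,b,c)$ be unimodular. We must find a unimodular row $(a+xc,b+yc)$, and we may assume that $c$ is not a unit.

- Suppose condition 2 holds for $M=(R/cR)^2$. Choose $u,v$ with $ua+vb\equiv1\pmod c$. The columns of $\begin{pmatrix}a&b\\-v&u\end{pmatrix}$ generate $M$ and have the same determinant as the standard generators. So this matrix is congruent modulo $c$ to some $g\in SL_2(R)$.
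- Suppose condition 3 holds for $M=R/cR$. Then $(a,b)\equiv(1,0)g\pmod c$ for some $g\in SL_2(R)$.

In both cases the first row of $g$ is the required row. Both test modules are finitely presented.

It remains to compute the image of $\Delta$. Suppose that $AF+K=F$. Lemma 2.2, applied to $(A\mid0)$ and $N=K$, gives a surjective matrix $(A+X\mid k)$ with $k$ and the columns of $X$ in $K$. Put $d=\det(A+X)$, so that $d\equiv\det A\pmod I$. By surjectivity, no maximal ideal contains both $d$ and $\mathfrak c(k)$. Hence $\det A+I$ lies in the set (1).

Conversely, suppose that $dR+\mathfrak c(k)=R$ with $k\in K$. If $n=1$, take $A=(d)$. If $n\ge2$, condition 3 for the cyclic module $R/dR$ gives $g\in SL_n(R)$ with $k\equiv ge_1\pmod d$. Put $A=g\operatorname{diag}(d,1,\dots,1)$. Then $AF$ contains $dF$ and $ge_2,\dots,ge_n$, so $AF+Rk=F$. Since $\det A=d$, the class $d+I$ lies in the image. ∎

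## 4. Proof of Theorem B

In each case we check that $\operatorname{sr}(R)\le 2$, so that $\Delta$ is injective by Theorem A. We fix $d\in R$ that is invertible modulo $I=\mathfrak c(K)$, and show that $d+I$ lies in the image.

**Case (a).** Choose a finitely generated $K'\subseteq K$ such that $d$ is invertible modulo $I'=\mathfrak c(K')$. Put
$$L=\{v\in F: I'v\subseteq K\}.$$
We claim that $\mathfrak c(L)=R$. Since $I'$ is finitely generated, the formation of $L$ commutes with localization, so we may check this over a local ring. There $I'$ is principal, hence generated by one coordinate $p=k_i$ of some $k\in K'$. Write $k=pv$ with $v_i=1$. Then $v\in L$, which proves the claim.

Apply Proposition 3.1 over $R/I'$ to the identity matrix, the image of $L$, and the unit $d$. After lifting, we obtain $A=1+X$ with the columns of $X$ in $L$ and $\det A\equiv d\pmod{I'}$.

The module $Q=F/AF$ is generated by the image of $L$. It is annihilated by $\det A$, which is comaximal with $I'$, so $Q=I'Q$. Therefore $Q$ is generated by the image of $I'L\subseteq K$. This means that $AF+K=F$, and $\Delta(\mathbf mA)=d+I$.

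**Case (b).** We use the boundary ideal technique of Heitmann [H] and Coquand, Lombardi and Quitté [CLQ].

*Claim. Let $R$ satisfy (b). Let $d\in R$ and $k,v\in R^n$, and let $p$ be a coordinate of $v$. If $dR+\mathfrak c(k)+pR=R$, then there are $y,z\in R$ with*
$$(d+zp)R+\mathfrak c(k+ypv)=R.$$

To prove this, factor out the Jacobson radical, so that $R$ is reduced of dimension at most 1. The localization at a minimal prime is a field, so the ideal $\mathfrak b=dR+\operatorname{ann}(d)$ lies in no minimal prime. Hence $S=R/\sqrt{\mathfrak b}$ is von Neumann regular (possibly zero), and $\mathfrak c(k)S=eS$ for an idempotent $e$.

Let $y\in R$ lift $1-e$, and put $k'=k+ypv$. In a residue field of $S$ where $e=1$, we have $k'=k\ne0$. In a residue field where $e=0$, both $k$ and $d$ vanish, so $p\ne0$ and $k'=pv\ne0$. Thus $\mathfrak c(k')+\mathfrak b=R$. So there is $z$ with $zd=0$ and
$$\mathfrak c(k')+dR+zR=R.$$

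Suppose a maximal ideal $\mathfrak p$ contains $d+zp$ and $\mathfrak c(k')$. Then $d^2=d(d+zp)\in\mathfrak p$, so $d\in\mathfrak p$ and $z\notin\mathfrak p$. It follows that $p\in\mathfrak p$, and then that $\mathfrak c(k)\subseteq\mathfrak p$. This contradicts the hypothesis and proves the Claim.

The Claim for $n=1$ shows that $\operatorname{sr}(R)\le2$. For surjectivity, start with $k=0$ and an equality
$$dR+\mathfrak c(k)+(p_1,\dots,p_r)=R,$$
where each $p_j$ is a coordinate of a vector of $K$. The quotient $R/(p_1,\dots,p_{r-1})$ also satisfies (b). Applying the Claim there removes $p_r$ from the equality, while changing $d$ by an element of $I$ and $k$ by an element of $K$. After $r$ steps we reach $dR+\mathfrak c(k)=R$. So $d+I$ lies in the set (1).

**Case (c).** Let $(a,b,c)$ be unimodular. If $a=0$, then $(a+c,b)$ is unimodular. If $a\ne0$, some $b+yc$ is invertible modulo $a$. So $\operatorname{sr}(R)\le2$.

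If $K=0$, then $d$ is a unit and lies in the set (1). Otherwise choose $0\ne k\in K$. Also choose $i\in I$ with $(d,i)$ unimodular. Since $R/\mathfrak c(k)$ has stable rank 1, some $d+ti$ is invertible modulo $\mathfrak c(k)$. Again $d+I$ lies in the set (1).

The last assertion of Theorem B follows from (a) and Theorem A. ∎

## 5. Proof of Theorem C

We build $R$ as a union of finitely generated domains, along which a topological obstruction survives. Hägg and Mörtberg [HM] use this general strategy with the Möbius bundle on real points. Our obstruction is a second Chern class on complex points.

For a finitely generated domain $S$ over $\overline{\mathbb Q}\subset\mathbb C$, let $X(S)$ be its space of complex points with the Euclidean topology. This is an irreducible complex variety, so its nonempty Zariski open subsets are path connected. Cohomology is singular cohomology with integer coefficients.

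**Lemma 5.1.** *Let $(a,b,c)$ be unimodular over $S$, and put*
$$S'=S[x,y,u,v]\big/\big(u(a+xc)+v(b+yc)-1\big).$$
*Then $S'$ is a domain containing $S$, and $H^4(X(S))\to H^4(X(S'))$ is injective.*

*Proof.* Write $\alpha=a+xc$ and $\beta=b+yc$. The scheme $\operatorname{Spec}S'$ is a Zariski locally trivial affine line bundle over the nonempty open subset $(\alpha,\beta)\ne(0,0)$ of $\operatorname{Spec}S[x,y]$. So it is integral and dominates $\operatorname{Spec}S$. This gives the first assertion.

Put
$$Z=X(S)\times\mathbb C^2,\qquad \phi=(\alpha,\beta):Z\to\mathbb C^2,\qquad W=Z\setminus\phi^{-1}(0).$$
The projection $X(S')\to W$ has the continuous section $(u,v)=(\bar\alpha,\bar\beta)/(|\alpha|^2+|\beta|^2)$. Since $Z$ is homotopy equivalent to $X(S)$, it suffices to show that $H^4(Z)\to H^4(W)$ is injective.

Let $U=\{c\ne0\}\subseteq X(S)$. By unimodularity, the closed set $\phi^{-1}(0)$ lies in the open set $U\times\mathbb C^2$. On that open set we may use $(\alpha,\beta)$ as fibre coordinates. Excision and the Künneth formula give
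$$H^4(Z,W)\cong H^4\big(U\times(\mathbb C^2,\mathbb C^2\setminus0)\big)\cong H^0(U).$$
The set $U$ is path connected or empty. So this group is generated by $\phi^*\theta$, where $\theta$ generates $H^4(\mathbb C^2,\mathbb C^2\setminus0)$. The image of $\phi^*\theta$ in $H^4(Z)$ is pulled back from $H^4(\mathbb C^2)=0$. The exact sequence of the pair $(Z,W)$ now gives injectivity. ∎

Let $B=(b_{ij})$ be a $2\times2$ matrix of variables, and put
$$S_0=\overline{\mathbb Q}[b_{ij},\delta,\varepsilon]\big/\big(\det B,\ \operatorname{tr}B+\delta\varepsilon-1\big).$$
Eliminating $b_{22}$ leaves one irreducible relation, $b_{11}(1-\delta\varepsilon-b_{11})-b_{12}b_{21}$. So $S_0$ is a domain.

Put $t=\operatorname{tr}B=1-\delta\varepsilon$, so that $B^2=tB$. Over $S_0[1/t]$ define
$$e=B/t,\qquad h=1+(\delta-1)e .$$
Then $e$ is an idempotent of rank one, and $\det h=\delta$.

The open sets $\{\delta\ne0\}$ and $\{t\ne0\}$ cover $X(S_0)$. Let $\xi$ be the rank two complex vector bundle with transition function $h$ on their intersection. A pullback of $\xi$ is trivial exactly when the pullback of $h$ factors as $g_1g_2$, where $g_1$ and $g_2$ are continuous $GL_2(\mathbb C)$-valued maps on $\{\delta\ne0\}$ and $\{t\ne0\}$ respectively.

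**Lemma 5.2.** *The class $c_2(\xi)\in H^4(X(S_0))$ is nonzero.*

*Proof.* Identify $S^2$ with $\mathbb{CP}^1$. For $\ell\in S^2$, let $\pi_\ell$ be the orthogonal projection of $\mathbb C^2$ onto the line $\ell$. Write
$$S^4=\{(z,w)\in\mathbb C\times\mathbb R^3:|z|^2+|w|^2=1\}.$$
Map $S^4$ continuously to $X(S_0)$ by
$$\delta=z,\qquad\varepsilon=\bar z,\qquad B=|w|^2\pi_{w/|w|},$$
with $B=0$ when $w=0$. Rank two complex bundles on $S^4$ are classified by $c_2$. So it suffices to show that the pullback of $\xi$ is nontrivial.

On $\Sigma=\{|z|=|w|\}\cong S^1\times S^2$, the map $h$ is homotopic in $GL_2(\mathbb C)$ to
$$h_0:S^1\times S^2\to U(2),\qquad h_0(\zeta,\ell)=1+(\zeta-1)\pi_\ell .$$

Suppose that $h=g_1g_2$ as above. The set $\{z\ne0\}$ is the product of $S^1$ with an open ball, so $g_1|_\Sigma$ factors through $S^1$ up to homotopy. Likewise $g_2|_\Sigma$ factors through $S^2$ up to homotopy, so it is null-homotopic, because $\pi_2(GL_2(\mathbb C))=0$. Hence the first column $h_0e_1:S^1\times S^2\to S^3$ has degree 0.

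On the other hand, every unit vector $v\ne e_1$ has exactly one preimage under $h_0e_1$. Indeed, the equation $v-e_1=(\zeta-1)\pi_\ell e_1$ forces $\ell=\mathbb C(v-e_1)$. For this line, $v$ and $e_1$ have the same component in $\ell^\perp$. So $\pi_\ell v$ and $\pi_\ell e_1$ are distinct vectors of equal length, and there is a unique $\zeta\in S^1$ with $\pi_\ell v=\zeta\pi_\ell e_1$.

By invariance of domain, $h_0e_1$ is a homeomorphism over $S^3\setminus\{e_1\}$. Its degree is therefore $\pm1$, a contradiction. ∎

**Proof of Theorem C.** Construct $S_0\subseteq S_1\subseteq\cdots$ by applying Lemma 5.1 to one unimodular triple at each step. Each $S_j$ is countable. By a diagonal enumeration we can therefore arrange that every unimodular triple over every $S_j$ is treated at some step. Then $R=\bigcup_jS_j$ is a domain with $\operatorname{sr}(R)\le2$. By Lemmas 5.1 and 5.2, the pullback of $\xi$ to each $X(S_j)$ is nontrivial.

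Let $M=R^2/BR^2$, with its standard generators. The ideal $I$ is generated by the entries of $B$. It contains $t$, so $\delta$ is invertible modulo $I$. Suppose that $\delta+I$ lies in the image of $\Delta$. Then there is a matrix $A$ such that $(A\mid B)$ is surjective and $\det A\equiv\delta$ modulo the entries of $B$. Both statements already hold over some $S=S_j$, and from now on we work over $S$.

By Lemma 2.3, the entries of $\operatorname{adj}(A)B$ generate the same ideal as those of $B$. This ideal contains $1-\varepsilon\det A$. So there is a matrix $Y$ with
$$\varepsilon\det A+\operatorname{tr}(\operatorname{adj}(A)BY)=1 .$$
Put $A'=(1-B)A+\delta BY$. For $2\times2$ matrices we have $\det(P+Q)=\det P+\operatorname{tr}(\operatorname{adj}(P)Q)+\det Q$. Moreover $\det(1-B)=\delta\varepsilon$ and $\operatorname{adj}(1-B)B=B$. Therefore
$$\det A'=\delta\varepsilon\det A+\delta\operatorname{tr}(\operatorname{adj}(A)BY)=\delta .$$

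Over $S[1/t]$ we have $1-B=h\,(1+(\varepsilon-1)e)$ and $\delta B=hB$. Thus $A'=hg$ for a matrix $g$ over $S[1/t]$. Since $\det A'=\det h=\delta\neq 0$, we get $\det g=1$.

So $h=A'g^{-1}$, where $A'$ is invertible on $\{\delta\ne0\}$ and $g$ is invertible on $\{t\ne0\}$. This trivializes $\xi$ on $X(S_j)$, a contradiction.

Hence $\Delta$ is not surjective. Its target is then not a point, so $\mu(M)=2$. Finally, $\operatorname{sr}(R)\ne1$ by Theorem B(c). ∎

## 6. Elementary orbits

**Lemma 6.1.** *Let $\operatorname{sr}(R)\le s<n$ and let $\mathbf m,\mathbf m'\in V_n(M)$. Let $p$ be an $s\times s$ minor of an $n\times s$ matrix $\kappa$ with columns in $K=\ker\mathbf m$. If $\mathbf m'\equiv\mathbf m\pmod{pM}$, then $\mathbf m'\in\mathbf mE_n(R)$.*

*Proof.* Permutation matrices normalize $E_n(R)$. So we may assume that $p=\det\kappa_1$, where $\kappa_1$ consists of the last $s$ rows of $\kappa$.

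**Step 1: we may assume that $\mathbf m'=\mathbf mA$ with $A\equiv1\pmod{p^2}$.**

Write $\mathbf m'=\mathbf m(1+pZ)$ and $z=\operatorname{tr}Z$. By Laplace expansion, $p=fk$ for a row $f$ and a column $k$ of $\kappa$. Put $C=(1-zkf)(1+pZ)$, so that $\mathbf mC=\mathbf m'$.

Work over $R/p^2R$. By (S3), the first factor of $C$ is invertible and has the $K_1$-class of the unit $1-zp$. The second factor is a product of elementary matrices and $\operatorname{diag}(1+pZ_{ii})$, so it has the class of $1+zp$. These classes cancel.

By (S2), the image of $C$ lies in $E_n(R/p^2R)$. Lift it to $g\in E_n(R)$. Replace $\mathbf m'$ by $\mathbf m'g^{-1}$, and take $A=Cg^{-1}$.

**Step 2: we may also assume that $(A\mid\kappa)$ is surjective.**

Let $K_0$ consist of the vectors of $K$ whose last $s$ coordinates vanish. If $v\in K$ has last $s$ coordinates $v'$, then $pv-\kappa\operatorname{adj}(\kappa_1)v'\in K_0$. Hence $p^3K\subseteq\kappa R^s+p^2K_0$.

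Since $p$ acts invertibly on $F/AF$, it follows that $AF+\kappa R^s+p^2K_0=F$. Apply Lemma 2.2 to $(A\mid\kappa)$ with $N=p^2K_0$. The correction preserves $\mathbf mA$, the class of $A$ modulo $p^2$, and $\kappa_1$. The columns of $\kappa$ stay in $K$.

**Step 3: conclusion.**

Put $T=(e_1,\dots,e_{n-s}\mid\kappa)$ and $\iota=(e_{n-s+1},\dots,e_n)$. Then $\det T=p$ and $T\iota=\kappa$. Write $A=1+p^2Z'$ and set $W=p\operatorname{adj}(T)Z'$, so that $A=1+TW$. Define
$$A'=1+WT,$$
which is congruent to 1 modulo $p$.

We have $TA'=AT$ and $WA=A'W$. So $T$ induces an isomorphism $F/A'F\to F/AF$, whose inverse is induced by $-W$. By Step 2, the columns of $T\iota$ generate $F/AF$. Hence the columns of $\iota$ generate $F/A'F$. In other words, the first $n-s$ rows of $A'$ form a surjective matrix.

By Lemma 2.1, these are the first $n-s$ rows of some $G'\in E_n(R)$ with $G'\equiv1\pmod p$. Thus $G'=A'+p\,\iota Y$ for some $s\times n$ matrix $Y$. Put $W'=W+\iota Y\operatorname{adj}(T)$. Then
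$$1+W'T=G',\qquad G:=1+TW'=A+\kappa Y\operatorname{adj}(T).$$
The second equation gives $\mathbf mG=\mathbf m'$. By the first equation and (S3), $G$ is invertible with trivial $K_1$-class. So $G\in E_n(R)$ by (S2). ∎

**Proof of Theorem D.** Suppose that $\mathbf m$ and $\mathbf m'$ have $E_n(R/J)$-equivalent images. Elementary matrices lift along surjections of rings. So we may assume that $\mathbf m'\equiv\mathbf m$ modulo $(p_1,\dots,p_r)M$, where the $p_j$ are $s\times s$ minors of matrices with columns in $K$.

Apply Lemma 6.1 to $p_r$ and the reduction of $M$ over $R/(p_1,\dots,p_{r-1})$, and lift the resulting matrix to $E_n(R)$. This moves $\mathbf m'$ within its orbit to a vector congruent to $\mathbf m$ modulo $(p_1,\dots,p_{r-1})M$. After $r$ steps we reach $\mathbf m$.

If $M$ is locally generated by $n-s$ elements, then $J=R$, and the target of the map is a point. ∎

**Proof of Theorem E.** Put $J=\operatorname{Fitt}_{n-2}(M)$. By Theorem B(a), the $SL_n(R)$-orbits are indexed by $(R/\operatorname{Fitt}_{n-1}M)^\times$.

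The map $SL_n(R)\to SL_n(R/J)$ is onto, by Proposition 3.1 applied to the submodule $JF$. Hence $SL_n(R)\to SK_1(R/J)$ is onto, by (S2). It remains to prove, for $\mathbf m\in V_n(M)$ and $g,g'\in SL_n(R)$, that
$$\mathbf mg'\in\mathbf mg\,E_n(R)\iff [g]=[g']\ \text{ in } SK_1(R/J).$$

If the classes agree, then $g^{-1}g'$ maps into $E_n(R/J)$ by (S2). Theorem D with $s=2$ then gives the left-hand side.

Conversely, suppose that $\mathbf mg\gamma=\mathbf mg'$ with $\gamma\in E_n(R)$. Then $g\gamma g'^{-1}=1+X$, where the columns of $X$ lie in $K$. We must show that $1+X$ is trivial in $SK_1(R/J)$.

It suffices to do this over $S=R/\sqrt J$. Indeed, a matrix of determinant 1 that is congruent to the identity modulo the nilradical is a product of elementary matrices, by Gaussian elimination.

Over $S$ all $2\times2$ minors of $X$ vanish, so $\det(1+tX)=1+t\operatorname{tr}X$ in $S[t]$. Setting $t=1$ gives $\operatorname{tr}X=0$. Thus $1+tX\in SL_n(S[t])$.

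Let $\mathfrak p$ be a maximal ideal of $S$. The ring $S_{\mathfrak p}$ is reduced, local and arithmetical, hence a valuation domain. Suppose $X\ne0$ over $S_{\mathfrak p}$, and choose an entry of $X$ that divides all the others. Dividing its column by that entry gives a column $v$ with a coordinate equal to 1. Let $f$ be its row. The vanishing of the minors gives $X=vf$, and $fv=\operatorname{tr}X=0$.

Choose $\rho\in E_n(S_{\mathfrak p})$ with $\rho v=e_1$. Then
$$\rho(1+tX)\rho^{-1}=1+te_1f',\qquad\text{where } f'=f\rho^{-1}\text{ and } f'e_1=0 .$$
The right-hand side is a product of elementary matrices. So $1+tX\in E_n(S_{\mathfrak p}[t])$, which is also clear when $X=0$ over $S_{\mathfrak p}$.

By (S4), $1+tX\in E_n(S[t])$. Setting $t=1$ gives $1+X\in E_n(S)$. ∎

## References

- [B] H. Bass, *Algebraic K-theory*, Benjamin, 1968.
- [CLQ] T. Coquand, H. Lombardi, C. Quitté, Generating non-Noetherian modules constructively, *Manuscripta Math.* 115 (2004).
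- [EO] D. Estes, J. Ohm, Stable range in commutative rings, *J. Algebra* 7 (1967).
- [G1] L. Guyot, Finitely generated modules over quasi-Euclidean rings, *Arch. Math.* 108 (2017).
- [G2] L. Guyot, Equivalent generating pairs of an ideal of a commutative ring, arXiv:2012.03056.
- [G3] L. Guyot, Equivalent generating vectors of finitely generated modules over commutative rings, arXiv:2012.03060.
- [H] R. Heitmann, Generating non-Noetherian modules efficiently, *Michigan Math. J.* 31 (1984).
- [HM] C. Hägg, A. Mörtberg, A Bézout domain that is not an elementary divisor domain, arXiv:2609.35229.
- [MM] P. Menal, J. Moncasi, On regular rings with stable range 2, *J. Pure Appl. Algebra* 24 (1982).
- [S] A. A. Suslin, On the structure of the special linear group over polynomial rings, *Math. USSR-Izv.* 11 (1977).
- [V1] L. N. Vaserstein, On the stabilization of the general linear group over a ring, *Math. USSR-Sb.* 8 (1969).
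- [V2] L. N. Vaserstein, Stable rank of rings and dimensionality of topological spaces, *Funct. Anal. Appl.* 5 (1971).
- [VS] L. N. Vaserstein, A. A. Suslin, Serre's problem on projective modules over polynomial rings, and algebraic K-theory, *Math. USSR-Izv.* 10 (1976).
- [W] R. B. Warfield, Jr., Stable equivalence of matrices and resolutions, *Comm. Algebra* 6 (1978).
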